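\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Cc}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}

\begin{document}
\title[ACC for mlds of quotients]{ACC for minimal log discrepancies of quotients of singularities admitting an $\epsilon$-plt blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the ACC for minimal log discrepancies of all log canonical pairs with DCC coefficients on germs that admit an $\epsilon$-plt blow-up, or have local volume at least $\epsilon$, and of all quotients of such pairs by finite groups. Neither the order of the group nor the local volume of the pair is restricted. The main tool is a specialization theorem for arcs on klt varieties.
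\end{abstract}
\maketitle

\section{Introduction}

Varieties are complex unless another field is named.

Shokurov reduced the termination of flips to two properties of minimal log discrepancies (mlds): lower semicontinuity and the ascending chain condition (ACC). Proofs of the first have recently been announced; see \cite{Lan26} and the discussion in \cite{GNS26}. This paper concerns the second.

\begin{conj}[\cite{Sho88}]\label{conj}
The mlds of lc germs of a fixed dimension, with coefficients in a fixed DCC set, satisfy the ACC.
\end{conj}

The conjecture holds for surfaces \cite{Ale93}, toric pairs \cite{Bor97,Amb06} and quotient singularities without boundary \cite{NS22}. In dimension three it holds for terminal pairs \cite{HLL22}, on smooth varieties \cite{Kaw23} and on bounded ones \cite{CL26}. Near zero it holds in regularity one \cite{Mor21}.

The closest earlier result is due to Han, Liu and Shokurov \cite{HLS19}. They proved the conjecture for klt pairs admitting an $\epsilon$-plt blow-up, and deduced it for exceptional singularities. See \cite{HLQ24} for related results on local volumes.

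\medskip
\noindent\textbf{ACC for arbitrary boundaries and finite quotients.}
If a finite group $G$ acts on a germ $(Z\ni z,B_Z)$, its \emph{quotient} is the germ $(X\ni x,B)$ with $X=Z/G$ for which $K_X+B$ pulls back to $K_Z+B_Z$.

\begin{thm}\label{main}
Let $d$ be a positive integer, $\epsilon>0$, and $\Gamma\subset[0,1]$ a DCC set. There is an ACC set $\Gamma'$, depending only on $d,\epsilon,\Gamma$, with the following property. Suppose that
\begin{enumerate}
\item $(Z\ni z,B_Z)$ is an lc germ of dimension $d$ with coefficients in $\Gamma$,
\item $(X\ni x,B)$ is its quotient by a finite group $G$, and
\item some klt germ $(Z\ni z,\Delta)$ admits an $\epsilon$-plt blow-up or has local volume at least $\epsilon$.
\end{enumerate}
Then $\mld(X\ni x,B)\in\Gamma'$.
\end{thm}

The ACC statements of \cite[Theorems 1.2 and 1.3]{HLS19} correspond to $G=\{1\}$ and $\Delta=B_Z$. Theorem \ref{main} removes both restrictions. The auxiliary divisor $\Delta$ is unrelated to $B_Z$, so $B_Z$ may have lc centers of positive dimension, or be arbitrarily close to having them. The group $G$ is arbitrary, so Cartier indices are unbounded even when the mld is bounded away from zero. For example, the theorem covers every DCC boundary on an exceptional klt singularity $(Z\ni z,0)$, on a smooth germ, and on any finite quasi-\'etale quotient of these.

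We do not prove Conjecture \ref{conj} in full. It is the same statement without (3).

\medskip
\noindent\textbf{Boundedness of divisors computing mlds.}
One step of the proof is a bound of the kind conjectured by Musta\c t\u a and Nakamura \cite{MN18}, uniform in the germ and in the group.

\begin{setting}\label{set}
Fix $d\ge2$, $\epsilon>0$ and real numbers $b_1,\dots,b_m>0$. Let $Z\ni z$ be a Gorenstein klt germ of dimension $d$ and local volume at least $\epsilon$, with an action of a finite cyclic group $G$. Let $f_1,\dots,f_m\in\mathfrak m_z$ be semi-invariant, and assume that $(Z,\sum b_k\dv f_k)$ is lc. Denote its quotient by $(X\ni x,B)$, and the quotient of $(Z,0)$ by $(X\ni x,R)$.
\end{setting}

\begin{thm}\label{bdd}
In Setting \ref{set}, $\mld(X\ni x,B)$ is attained at a divisor $E$ with $a(E,X,R)$ bounded in terms of $d,\epsilon,b_1,\dots,b_m$.
\end{thm}

\noindent\textbf{Specialization of arcs.}
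Both theorems rest on Theorem \ref{spec}, a semicontinuity statement for families of arcs. We do not use the lower semicontinuity of mlds. We do use the recent theorem of Z.~Xu \cite[Theorem 1.1]{Xu26}, see also \cite[Corollary 6.2]{CT26}: \emph{the smooth locus of a klt Fano variety contains a free rational curve.}

The idea of removing contact with exceptional divisors along an MMP, by attaching curves of normal degree $-1$ on a root stack, also comes from \cite{Xu26,CT26}. Twisted arcs go back to \cite{DL02}, ultraproduct limits of singularities to \cite{dFM09}, and limits of lattices to Lawrence's theorem as used in \cite{Bor97}.

\medskip
\noindent\textit{Structure of the paper.}
Section 2 outlines the argument and Section 3 collects preliminaries. Section 4 proves the specialization theorem. Sections 5 and 6 prove Theorems \ref{bdd} and \ref{main}.

\section{Sketch of the proofs}

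We measure log discrepancies by the order of a volume form on a family of arcs. Theorem \ref{spec} bounds this order under a degeneration, even if the limit arc lies in the singular locus. We first move the degeneration off that locus, and then count dimensions.

For Theorem \ref{bdd}, suppose that the least possible value $c$ of $a(E,X,R)$ is very large. We treat quantities of order $o(c)$ as constants. At this scale the pair becomes a deformation of an lc cone, and can be approximated by an algebraic family. We specialize the arcs to the cone, reduce their contact orders there, and lift them back. This contradicts the minimality of $c$.

For Theorem \ref{main}, the mld is now an affine function of the weights of an element of $G$. We want to move these weights. Weights close to zero obstruct this, because monomials of unbounded degree then have bounded order. A second specialization makes the coefficients of the arcs small, and so removes these monomials.

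\section{Preliminaries}

We use the terminology of \cite{HLS19}. In particular, $a(E,X,B)$ is the log discrepancy.

\subsection{Local volumes}
The local volume is $\hvol(z,Z,\Delta)=\inf_v A_{Z,\Delta}(v)^d\operatorname{vol}(v)$, where $v$ runs over the real valuations centered at $z$. Its $d$-th root is concave in $\Delta$, and it does not drop when $\Delta$ is decreased. Nor does it drop under a generically finite crepant pull-back $Z'\ni z'\to Z\ni z$, because $\mathcal O_Z/\mathfrak a_n(v)\subset\mathcal O_{Z'}/\mathfrak a_n(v)$ for the valuation ideals.

\begin{lem}\label{vol}
Let $S$ be the exceptional divisor of an $\epsilon$-plt blow-up of $(Z\ni z,\Delta)$. Let $(Z,B_Z)$ be lc with $a(S,Z,B_Z)\ge\epsilon_0$, where $0<\epsilon_0\le1$. Then for some $\Delta'$ the volume $\hvol(z,Z,\Delta')$ has a positive lower bound depending only on $d,\epsilon,\epsilon_0$.
\end{lem}

\begin{proof}
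Let $\Delta_S,B_S$ be the differents, and put $L=-S|_S$. A small $\mathbb Q$-factorialization of $S$ is bounded \cite[Theorem 1.1]{Bir21}, and we compute degrees on it. Since $K_S+B_S\equiv-a(S,Z,B_Z)L$, both $B_S$ and $L$ have bounded degree.

For $0\ne f\in\mathfrak m_z$, the strict transform of $\dv f/\ord_Sf$ restricts to an effective divisor $M_f\equiv L$. On a bounded $\epsilon$-lc pair whose boundary has bounded degree, effective divisors of bounded degree have lc thresholds bounded below \cite[Theorem 1.8]{Bir21}. So $\Delta_S+\kappa(B_S+M_f)$ defines an lc pair for a uniform $\kappa\in(0,1)$.

Put $\Delta'=(1-\kappa)\Delta+\kappa B_Z$. Then $a(S,Z,\Delta')\ge\kappa\epsilon_0$, and inversion of adjunction shows that $(Z,\Delta'+\kappa\epsilon_0\dv f/\ord_Sf)$ is lc. Thus $\kappa\epsilon_0v(f)\le A_{Z,\Delta'}(v)\ord_Sf$ for all $v$ and $f$. It follows that $\hvol(z,Z,\Delta')\ge(\kappa\epsilon_0)^dL^{d-1}$. Finally, the ample divisor $L$ has bounded Cartier index by \cite[Proposition 4.4]{HLS19}.
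\end{proof}

\subsection{Framed arcs}
Let $\omega$ be a $d$-form on a variety $W$, and $\gamma$ a point of $W$ with values in a ring. Derivations $D=(D_1,\dots,D_d)$ of that ring give tangent vectors along $\gamma$. We write $\omega(D\gamma)$ for the value of $\omega$ on them. If $d=\dim W$ and this value is nonzero, then $\gamma$ is dominant.

\begin{lem}\label{pull}
Let $W$ be klt over a field of characteristic zero, and let $\omega$ generate its canonical sheaf. Let $V$ be a discrete valuation ring with derivations $D_i$ over that field. Let $\gamma:\Spec V\to W$ send the generic point to the smooth locus.
\begin{enumerate}
\item We have $\omega(D\gamma)\in V$.
\item If $(W,\Theta)$ is lc and the $D_i$ preserve $\mathfrak m_V$, then $\ord\omega(D\gamma)\ge\ord\gamma^*\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\gamma$ is dominant, and lift it to a log resolution. There $\omega$ is regular, which gives (1). In (2), forms with logarithmic poles take values in $V$.
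\end{proof}

In Setting \ref{set}, take $Z$ affine with a semi-invariant generator $\omega$ of its canonical sheaf. A \emph{framed arc} is a morphism $\gamma:\Spec\kk[[t^{1/e}]]\to Z$ centered at $z$, for a field $\kk\supset\Cc$, together with a \emph{frame} $D_1,\dots,D_d\in\Der_\Cc(\kk)$ such that $\omega(D\gamma)\ne0$. Derivations act on coefficients, and $\ord t=1$. Put
\[
c(\gamma)=\ord\omega(D\gamma),\qquad a(\gamma)=c(\gamma)-\sum b_k\ord f_k(\gamma).
\]
Lemma \ref{pull} gives $a(\gamma)\ge0$. We call $\gamma$ \emph{twisted} if it is equivariant for a homomorphism $\mu_e\to G$.

\begin{lem}\label{arcs}
For every twisted framed arc $\gamma$ there is a divisor $E$ over $X\ni x$ with $a(E,X,B)\le a(\gamma)$ and $a(E,X,R)\le c(\gamma)$. For every $E$ over $X\ni x$ there is a twisted framed arc for which both are equalities.
\end{lem}

\begin{proof}
A twisted arc descends to a $\kk[[t]]$-point of $X$. Let $n_j\in\mathbb N$ be its orders along the boundary components $E_j$ of a log resolution of $(X,B)$ and $\mathfrak m_x$. As in Lemma \ref{pull},
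\[
a(\gamma)\ge\sum n_ja(E_j,X,B),\qquad c(\gamma)\ge\sum n_ja(E_j,X,R).
\]
All terms are nonnegative, and $n_j\ge1$ for some $E_j$ over $x$.

Conversely, choose \'etale coordinates along $E$, the first of which defines $E$. Substitute power series with algebraically independent coefficients, the first without constant term. Lift this arc to $Z$, and differentiate with respect to the $d$ leading coefficients. We call this the \emph{generic arc} of $E$.
\end{proof}

\subsection{A standard form}
Here ``bounded'' means in terms of $d$ and $\epsilon$.

\begin{lem}\label{form}
In Setting \ref{set}, there are semi-invariant generators $x_1,\dots,x_M$ of $\mathfrak m_z$, positive integer weights $\xi_j$, and semi-invariant generators $F_l$ of the ideal of $Z$ in $\Cc[[x]]$ with the following properties.
\begin{enumerate}
\item The numbers $M$ and $\xi_j$ are bounded. The initial forms of the $F_l$ generate the ideal of a klt cone $Z_0\subset\mathbb A^M$ belonging to a bounded family.
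\item Put $\hat x_j=s^{-\xi_j}x_j$. Then $\mathcal Z=\Spec\mathcal O_Z[s,\hat x]\to\mathbb A^1_s$ is flat with fibers $Z$ and $Z_0$. Its relative canonical sheaf is generated by $\hat\omega=s^{-A}\omega$, where $A$ is the log discrepancy of the weight valuation. The number $A$ is bounded.
\item Write $dx_1\wedge\dots\wedge dx_d=J\omega$. There is a semi-invariant multiple $h\in\Cc[[x]]$ of $J$ whose initial form $h_0$ has bounded degree and is nonzero on $Z_0$, and for which the following holds. If an arc $\gamma$ through $0\in\mathbb A^M$ has $\ord F_l(\gamma)\ge N>2\ord h(\gamma)$ for all $l$, then a change of $x_{d+1},\dots,x_M$ of order at least $N-\ord h(\gamma)$ puts it on $Z$. Twisted arcs remain twisted.
\item For a uniform $\delta>0$, the pair $(\mathcal Z,Z_0+\delta\dv h_0(\hat x))$ is lc near $Z_0$, and $c(\gamma)\ge\delta\ord h(\gamma)$ for every framed arc.
\end{enumerate}
\end{lem}

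\begin{proof}
The valuation minimizing the normalized volume is unique up to scaling, hence $G$-invariant. Its graded ring defines a K-semistable Fano cone of the same volume. Such polarized cones with volume at least $\epsilon$ are bounded \cite{LX18,XZ21,XZ22,XZ24}.

Choose semi-invariant homogeneous generators and relations, and lift them. There are finitely many weight vectors, and the relations have bounded degree. So one rational approximation of each weight vector, inside its rational envelope, leaves all initial forms unchanged. This gives (1). For (2), note that $Z_0$ is a principal prime divisor of $\mathcal Z$.

Reorder so that the minor $Q=\partial(F_1,\dots,F_{M-d})/\partial(x_{d+1},\dots,x_M)$ has initial form nonzero on $Z_0$. Some semi-invariant homogeneous polynomial of bounded degree, nonzero on $Z_0$, multiplies the ideal of $Z_0$ into the ideal of the first $M-d$ initial forms. Lift these relations and take a determinant. We obtain $\psi$, with initial form nonzero on $Z_0$, such that $\psi F_l\in(F_1,\dots,F_{M-d})$ for all $l$.

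Put $h=JQ\psi$. Newton's lemma solves the first $M-d$ equations uniquely, and the others follow because $\psi$ stays nonzero. This proves (3).

By boundedness, $(Z_0,\delta\dv h_0)$ is lc for a uniform $\delta$. Inversion of adjunction, applied to $h_0$ and to the polynomial truncations of $h$, gives (4) by Lemma \ref{pull}.
\end{proof}

The weight valuation shows that $\mld(X\ni x,B)\le A$, that $\sum b_k\le A$, and that $f_k$ contains a monomial of degree at most $A/b_k$. An arc is twisted if and only if $x_j(\gamma)\in t^{\theta_j}\kk[[t]]$ for some $\theta\in(0,1]^M$ in the lattice
\[
\Lambda=\{\theta\in\mathbb R^M\mid\exp(2\pi\sqrt{-1}\,\theta)\in G\}.
\]

\section{Specialization of arcs}

In this section $\kk$ is a field of characteristic zero and $K=\kk((t))$. The ring $\mathcal A=\kk[[t,\lambda]][1/t]$ is a principal ideal domain, which we give the $t$-adic topology. A \emph{disc} is a $K$-morphism from $\Spec\mathcal A$.

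\subsection{Moving discs off the singular locus}

\begin{prop}\label{move}
Let $W$ be an affine klt $K$-variety, and $\Sigma\supset\operatorname{Sing}W$ a closed subset of codimension at least two. Let $\varphi$ be a disc which avoids $\Sigma$ where $\lambda\ne0$. Then, for some $e\ge1$, the disc $\varphi(t,\lambda^e)$ is a limit of discs in $W\setminus\Sigma$.
\end{prop}

\begin{proof}
\emph{Step 1: deformations.}
Let $\mathcal U\to W$ be a morphism from a smooth separated Deligne--Mumford stack. Blow up $\Spec\mathcal A[u]$ at finitely many closed points of $\{u=0\}$, and let $C_0$ be the fiber over $u=0$. Consider a map $\phi:C_0\to\mathcal U$ with $H^1(\phi^*T_{\mathcal U})=0$.

It extends formally in $u$, and any formal extension is algebraic over $\mathcal A[[u]]$ by \cite{HR19}. By Artin--Popescu approximation \cite{Pop86}, this extension agrees to any prescribed order with one over an \'etale neighborhood of $\{u=0\}$. Hensel's lemma lets us put $u=t^N$ for $N\gg0$. We obtain discs in $\mathcal U$ whose images in $W$ converge to the image of $\phi|_{\Spec\mathcal A}$.

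Apply this with no blow-up, deforming along a general line in a formal tubular neighborhood of the disc. By Bertini's theorem, the new discs avoid a given closed subset of codimension two and meet a given smooth divisor transversally, provided neither contains the original disc. These conditions say that certain ideals contain a power of $u$, so they survive the approximation. We call this \emph{general position}.

\emph{Step 2: rational curves.}
Take a log resolution of $W$ which is an isomorphism outside $\Sigma$, with reduced exceptional divisor $\sum E_j$. Run the $(K+\sum E_j)$-MMP over $W$, Galois-equivariantly. Since $W$ is klt, it terminates and contracts every $E_j$ \cite[Theorem 1.8]{Bir12}. We choose integers $n_j$ in the reverse order of contraction.

Suppose that $E$ is contracted from the model $Y$, and that $n_j$ has been chosen for the other $E_j$ on $Y$. At a codimension one point of $E$, the dlt pair $(Y,\sum E_j)$ is either snc or a cyclic quotient. Remove a subset of codimension two from $E$, and remove the non-snc locus from $Y\setminus E$. Take the canonical stack, and its $n_j$-th roots along the $E_j\ne E$. We get a smooth stack $\mathcal U_1$ with a smooth divisor $\mathcal E_1$ over $E$.

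Let $F$ be the geometric generic fiber of the contraction of $E$, and let $\Delta_F$ be the restriction of $\operatorname{Diff}_E(\sum_{E_j\neq E}(1-1/n_j)E_j)$. The $E_j\ne E$ are nef on the contracted ray, so $(F,\Delta_F)$ is a klt log Fano pair. In codimension one, its root stack is the fiber of $\mathcal E_1$.

The cone $C_F=\Spec\bigoplus_nH^0(\lfloor-n(K_F+\Delta_F)\rfloor)$ is klt, and $\mathbb G_m$ acts freely in codimension one on $C_F\times C_F$. So $((C_F\times C_F)\setminus0)/\mathbb G_m$ is a klt Fano variety. Outside codimension two, the first projection maps it to the root stack of $(F,\Delta_F)$.

Free curves can be moved off subsets of codimension two. Hence \cite{Xu26} gives a dominating family of nonconstant maps $\mathbb P^1\to\mathcal E_1$ lying in fibers. A general one is free in $\mathcal E_1$ and has degree $-n'<0$ against $\mathcal E_1$. Choose a subfamily whose evaluation at $0$ is finite \'etale, of degree $n''$, over a dense open set $E^\circ\subset E$ with trivial stabilizers.

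Let $p\in E^\circ$ be a closed point. Following \cite{Kol99}, attach the $n''$ curves through $p$ to a line contracted to $p$, and smooth this comb while fixing one point of the line. This is unobstructed and $K(p)$ is henselian. So there is a free curve through $p$, defined over $K(p)$, of degree $-n'n''$ against $\mathcal E_1$.

Assign the integer $n'n''$ to $E$, and let $\mathcal U$ be the corresponding root stack of $\mathcal U_1$, with divisor $\mathcal E$. Through every $K(p)$-point of $\mathcal E$ over $p$, our curve lifts to $\phi_p:\mathbb P^1_{K(p)}\to\mathcal E$ with normal degree $-1$. In particular, $H^1(\phi_p^*T_{\mathcal U})=0$.

\emph{Step 3: following the MMP.}
Let $e$ be divisible by all the $n_j$. Then $\varphi(t,\lambda^e)$ lifts to the root stack of the log resolution. We claim that on each model it is a limit of discs lifting to the root stack of the snc locus. General position carries the claim across a flip.

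At the contraction of $E$, we may assume that the disc meets $\mathcal E$ transversally and only over $E^\circ$. Attach a curve $\phi_p$ at each intersection point and apply Step 1. On the blown-up surface, the pull-back of $\mathcal E$ minus the exceptional curves is effective. It misses the original disc and has degree zero on each exceptional curve, so it misses $C_0$. The new discs therefore avoid $\mathcal E$, and the claim passes to the next model.

The last model is small over $W$, and general position finishes the proof.
\end{proof}

\subsection{The specialization theorem}

\begin{thm}\label{spec}
Let $\kk_0\subset\kk$. Let $W\to T$ be a flat morphism of affine varieties over $\kk_0((t))$, with $T$ smooth and with klt fibers of dimension $d$. Let $\omega$ generate $\omega_{W/T}$, and let $g_j$ be finitely many generators of $\mathcal O(W)$.

Let $\varphi$ be a disc along which $W\to T$ is smooth where $\lambda\ne0$. Suppose that $D_1,\dots,D_d\in\Der_{\kk_0}(\kk)$ kill the $T$-component of $\varphi$, that $c=\ord\omega(D\varphi)<\infty$, and that $\ord g_j(\varphi)\ge m_j$.

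Then for every $N$ there are a field $\kk'\supset\kk$, a disc $\varphi'$ over $\kk'$, derivations $D'_1,\dots,D'_d\in\Der_\kk(\kk')$ and $e\ge1$ such that:
\begin{enumerate}
\item the $T$-component of $\varphi'$ has coefficients in $\kk$, and agrees modulo $t^N$ with that of $\varphi(t,\lambda^e)$;
\item $\ord g_j(\varphi')\ge m_j$ for all $j$;
\item $W\to T$ is smooth at $\varphi'_0=\varphi'(t,0)$, and $\ord\omega(D'\varphi'_0)\le c$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\mathcal O=\kk[[t,\lambda]][1/\lambda]$. This is a principal ideal domain with $t$-adic completion $\hat{\mathcal O}=\kk((\lambda))[[t]]$.

\emph{Step 1: a chart at $t=0$.}
Apply the ring homomorphism $\exp(y_1D_1)\cdots\exp(y_dD_d):\kk\to\kk[[y]]$ to the coefficients of $\varphi$. We get a formal family $\Phi_0(y)$ through $\varphi$, with the same $T$-component, such that
\begin{equation}\label{chart}
g_j(\Phi_0)\in t^{m_j}\hat{\mathcal O}[[y]],\qquad\ord\omega(\partial_y\Phi_0)|_{y=0}=c.
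\end{equation}
Choose relative \'etale coordinates over $\kk_0((t))$ at the generic point of $\varphi$. Their Jacobian along $\Phi_0$ is a power of $t$ times a unit. So, for any disc close enough to $\varphi$, we may translate these coordinates and solve for the others by Newton's lemma. This gives a family satisfying \eqref{chart} through the new disc.

The total space $W$ is klt. By Proposition \ref{move}, we may thus assume that $W\to T$ is smooth along all of $\varphi$. From now on we use only $\Phi_0$, not the $D_i$.

\emph{Step 2: a chart along the disc.}
By smoothness there is a formal chart $\Phi_1(y)$ of the fibers along $\varphi$, over $\mathcal O[1/t]$. Over $\hat{\mathcal O}[1/t]$ we have $\Phi_0=\Phi_1\circ\alpha$ for a formal automorphism $\alpha$ fixing $0$. We have
\[
\mathrm{GL}_d(\hat{\mathcal O}[1/t])=\mathrm{GL}_d(\mathcal O[1/t])\,\mathrm{GL}_d(\hat{\mathcal O}),\qquad\hat{\mathcal O}[1/t]=\mathcal O[1/t]+\hat{\mathcal O}.
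\]
Working degree by degree, write $\alpha=\alpha_1\alpha_0^{-1}$ with $\alpha_1$ over $\mathcal O[1/t]$ and $\alpha_0$ over $\hat{\mathcal O}$. Then $\Phi=\Phi_0\alpha_0=\Phi_1\alpha_1$ satisfies \eqref{chart} with $\mathcal O$ in place of $\hat{\mathcal O}$.

\emph{Step 3: a large family.}
Choose $\kk$-linear combinations $x=(x_1,\dots,x_d)$ of the $t^{-m_j}g_j$ which are relative \'etale coordinates at $\varphi(t,0)$. Write $dx_1\wedge\dots\wedge dx_d=J\omega$, and put $n=\ord J(\varphi(t,0))$ and $\nu=c+n$. The matrix $\partial_yx(\Phi)|_{y=0}$ has determinant $t^cJ(\varphi)$ up to a unit of $\mathcal O$. By Weierstrass preparation, its cokernel has dimension $\nu$ over $\kk((\lambda))$.

Let $p(t)$ be the universal $d$-tuple of polynomials of degree at most $\nu$. It has $\ell=d(\nu+1)$ coefficients, and such tuples surject onto the cokernel. Hence we can solve
\[
x(\Phi(y))=x(\varphi)+p(t)
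\]
order by order in parameters $\tau=(\tau_1,\dots,\tau_{\ell-\nu})$. Here $y\in(\tau)\mathcal O[[\tau]]^d$, and the coefficients of $p$ generate the maximal ideal of $\kk((\lambda))[[\tau]]$.

Let $S$ be the image of $\kk[[\lambda,p]]$ in $\kk((\lambda))[[\tau]]$. It is a complete local domain with $S/(p)=\kk[[\lambda]]$. The completion of $S_{(p)}$ surjects onto $\kk((\lambda))[[\tau]]$, so $\dim S\ge\ell-\nu+1$.

By \'etaleness, $x(\varphi)+p$ lifts uniquely to a point $\Psi$ of $W$ over $\kk((t))[[\lambda,p]]$ which extends $\varphi$ and has the same $T$-component. By uniqueness, its image over $\kk((t))((\lambda))[[\tau]]$ is $\Phi(y)$. So the coefficient of $t^i$ in $g_j(\Psi)$ vanishes in $S$ for $i<m_j$. Thus $\Psi$ defines a point over $S[[t]][1/t]$ with $g_j(\Psi)\in t^{m_j}S[[t]]$.

\emph{Step 4: the limit.}
Let $\mathfrak p$ be a minimal prime over $\lambda$ in $S$. Put $S_0=S/\mathfrak p$ and $L=\operatorname{Frac}S_0$, and let $\Psi_0$ be the restriction of $\Psi$. It lies in one fiber of $W\to T$, over a $K$-point.

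Since $\dim S_0\ge\ell-\nu$, the vectors $Dp$, for continuous $\kk$-derivations $D$ of $S_0$, span a subspace of codimension at most $\nu$ in $L^\ell$. The submodule of $L[t]^d$ they generate then has colength at most $\nu$. Indeed, the filtration of the quotient by degree increases strictly until it is exhausted.

This colength is the degree of the greatest common divisor of the polynomials
\[
\det(D_ip)=J(\Psi_0)\,\omega(D\Psi_0).
\]
Write $J(\Psi_0)=t^{-b}q(t)\cdot(\text{unit})$, with $q$ a Weierstrass polynomial of degree $b+n$. Let $q_1\in L[t]$ be its part prime to $t$. It has degree $n-\ord J(\Psi_0)$.

An irreducible factor of $q_1$ defines a localization of $S_0[[t]]$ with the same completion as the corresponding localization of $L[t]$. This is a discrete valuation ring containing $K$. Lemma \ref{pull}(1) now shows that $q_1$ divides all the determinants. The colength is therefore at least $n+\min_D\ord\omega(D\Psi_0)$. Hence $\ord\omega(D\Psi_0)\le c$ for some $D$.

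Finally, normalize and complete $S_{\mathfrak p}$. This gives $S\to\bar L[[\lambda^{1/e}]]$ lifting $S\to L$, for some $e$. Take $\kk'=\bar L$, extend $D$ to $\kk'$, rename $\lambda^{1/e}$ as $\lambda$, and let $\varphi'$ be the image of $\Psi$.
\end{proof}

\section{Boundedness of divisors computing mlds}

\begin{proof}[Proof of Theorem \ref{bdd}]
Let $c$ be the least value of $a(E,X,R)$ among the divisors computing $\mu=\mld(X\ni x,B)$. Suppose that $c\to\infty$ along a sequence of germs. Fix a nonprincipal ultrafilter. Limits are taken along it, statements hold for almost all indices, and the index is omitted. We use Lemma \ref{form} throughout.

\emph{Step 1: freezing the directions of small order.}
Let $\gamma$, over $\kk$, be the generic arc of a divisor realizing $c$. Write $x_j=t^{\theta_j}y_j$ with $\theta\in\Lambda\cap(0,1]^M$, so that $y(\gamma)\in\kk[[t]]^M$. By the construction of generic arcs, the vectors $Dy(\gamma)$ for $D\in\Der_\Cc(\kk)$ form a $\kk[[t]]$-module $\mathcal T$ of rank $d$. The exponents $e_1\le\dots\le e_d$ of its elementary divisors satisfy
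\[
c-d\le\sum e_j\le c+\ord J(\gamma)\le(1+1/\delta)c.
\]
Let $q<d$ be the number of $e_j$ which are $o(c)$. Put $r=e_{q+1}$ and $e_*=e_1+\dots+e_q$. Then $r$ is comparable to $c$, and $e_*=o(r)$. Choose a set $I$ of $q$ coordinates on which some $q\times q$ minor of $\mathcal T$ has order $e_*$.

Let $p$ be the truncation of $y(\gamma)$ modulo $t^r$, let $\kk_1$ be the field generated over $\Cc$ by its coefficients, and put $v=y-p$. For an arc $\gamma'$ with $v(\gamma')$ integral and with a frame killing $\kk_1$, define
\[
a^\sharp(\gamma')=a(\gamma')-\sum_{j\in I}\ord v_j(\gamma')+e_*.
\]
We need two facts.
\begin{enumerate}
\item[(a)] The arc $\gamma$ has a frame killing $\kk_1$ with $a^\sharp(\gamma)\le\mu$ and $c(\gamma)=O(r)$.
\item[(b)] Every such $\gamma'$ has a frame over $\Cc$ whose invariants $a$ and $c$ are at most $a^\sharp(\gamma')$ and $c(\gamma')+e_*$ respectively. In particular, $a^\sharp(\gamma')\ge0$.
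\end{enumerate}
For (a), the derivations killing $\kk_1$ give the module $\mathcal T\cap t^r\kk[[t]]^M$. It has colength $qr-e_*$ in $\mathcal T$, and $\ord v_j(\gamma)\ge r$.

For (b), adjoin to the frame extensions of $q$ derivations of $\kk_1$ whose determinant on $(p_j)_{j\in I}$ has order at most $e_*$. Form a square matrix with one row for each of the $d+q$ derivations. Its columns are the coordinates of $D\gamma'$ in a basis of $\omega$-volume one, followed by the $Dp_j$ for $j\in I$. It is block triangular, with determinant of order at most $c(\gamma')+e_*$. Column operations replace $Dp_j$ by $-Dv_j(\gamma')$, which has order at least $\ord v_j(\gamma')$. Laplace expansion gives (b).

\emph{Step 2: fields at scale $r$.}
For a sequence of fields $\kk'\supset\kk_1$, let $\mathcal K(\kk')$ be the ultraproduct of the $\kk'((t))$. Put $w=\lim\ord/r\in[-\infty,\infty]$, and call an element \emph{small} if $w>0$. The field
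\[
\mathcal F(\kk')=\{w>-\infty\}/\{w=\infty\}
\]
is complete for the real valuation $w$. Derivations of $\kk'$ act on it. Each nonzero element still has a well-defined sequence of $t$-orders, unchanged by a factor $1+\text{small}$. So $a^\sharp$ can be computed exactly in $\mathcal F(\kk')$. The same construction applies to ramified extensions of $\kk'((t))$.

Put $\mathcal F=\mathcal F(\kk_1)$, with valuation ring $\mathcal F^\circ$ and residue field $\kappa$. By Hensel's lemma we may fix a lift $\kappa\subset\mathcal K(\kk_1)$. A $\kappa$-variety then gives a sequence of $\kk_1((t))$-varieties.

For a semi-invariant $g\in\Cc[[x]]$, divide $g(t^\theta(p+v))$ by $t^\beta$, where $\beta\in[0,1)$ makes all exponents integers. The limit is a series $\tilde g\in\mathcal F^\circ[[v]]$, with reduction $\bar g\in\kappa[[v]]$. Identities between such series pass to the limit, up to units. By Lemma \ref{form}(3), a small solution of the equations $\tilde F_l$ with $\tilde h\ne0$ is the class of a sequence of arcs on $Z$. A sufficiently accurate approximate solution is close to such a class.

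\emph{Step 3: the limit germ.}
Put $\bar Z=\Spec\kappa[[v]]/(\bar F_l)$. It is nonempty because $v(\gamma)$ is small. We claim:
\begin{itemize}
\item $\bar Z$ is klt of dimension $d$, and $\omega$ induces a generator $\bar\omega$ of its canonical sheaf;
\item $\bar h\ne0$ on $\bar Z$, and all relations among the $\bar F_l$ lift to the $\tilde F_l$;
\item $(\bar Z,\bar B)$ is lc, where $\bar B=\sum b_k\dv\bar f_k+\sum_{j\in I}\dv v_j$.
\end{itemize}

Suppose that boundedly many semi-invariant series have initial forms of bounded degree cutting out a set of dimension at most $n$. Then their reductions cut out a set of dimension at most $n$. Indeed, after adding $n$ polynomials the ideal has bounded colength. This is witnessed by a minor of bounded size in the Taylor coefficients at $0$. Subtract from the added polynomials their values at $t^\theta p$. The same minor at $t^\theta p$ has order zero, so it is nonzero in the limit.

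Consequently $\dim\bar Z\le d$. Likewise, the zero loci in $\bar Z$ of $\bar h$ and of the Jacobian minors have dimension at most $d-1$ and $d-2$.

Take the limit of an equivariant minimal free resolution of $\hat{\mathcal O}_{Z,z}$. It has length $M-d$ and bounded ranks. Its homology is supported on $\bar Z$, because the null-homotopies of the $F_l$ pass to the limit. By the acyclicity lemma it is a resolution. So $\bar Z$ is Cohen--Macaulay of dimension $d$, it is normal, and relations lift.

For $d$-element sets $H$, write $dx_H=J_H\omega$. The functions $J_H$ describe the section $\omega^{-1}$ of $\mathcal Hom(\Omega^d,\mathcal O)$. They satisfy
\begin{equation}\label{JH}
J_HQ_{H'}\equiv\pm J_{H'}Q_H\pmod{(F_l)},
\end{equation}
where the $Q_H$ are the complementary Jacobian minors of any $M-d$ equations. In the limit we obtain $\bar\omega$ with $\dv\bar\omega=-\Theta$ and $0\le\Theta\le\dv\bar h$.

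Let $E$ be a divisor over the closed point of $\bar Z$. It defines an arc over $\kappa'[[\tau]]$, with $\kappa'$ finite over $\kappa(u_1,\dots,u_d)$, on which $\bar\omega(\partial_u)$ has order $a(E,\bar Z,\Theta)$. Send the $u_j$ to independent constants over $\kk_1$. Embed $\kappa'$ after a finite, possibly ramified, extension, and send $\tau$ to $t^{\lfloor\sigma r\rfloor}$.

For any given $N$, if $\sigma>0$ is small enough, the resulting point has $w(\tilde F_l)\ge N\sigma$. So it approximates framed arcs on $Z$. Lemma \ref{form}(4) and (b) then give
\[
a(E,\bar Z,\Theta)\ge\delta\ord_E\bar h,\qquad a(E,\bar Z,\Theta)\ge\ord_E\bar B.
\]
In particular, the functions defining $\bar B$ are nonzero. The pair $(\bar Z,\Theta+\delta\dv\bar h)$ is lc, so the integral divisor $\Theta$ is zero. Since $\bar Z$ is regular where $\bar h\ne0$, the claim follows.

\emph{Step 4: a deformation of an lc cone.}
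If the closed point is not an lc center of $\bar B$, make it one, keeping the pair lc, by adding positive multiples of divisors of polynomials in $(v)\kappa[v]$. Subtract the corresponding orders from $a^\sharp$. If anything was added, then $\lim a^\sharp(\gamma)/r<0$. From now on the list $f_k$ includes all functions defining $\bar B$.

For small $\eta>0$, the lc threshold of the maximal ideal with respect to $(1-\eta)\bar B$ is computed only by lc places of $\bar B$. One of them, say $S$, is a Koll\'ar component. This is the construction of \cite{LX20}, with the MMP over excellent rings supplied by \cite{LM22}.

The graded ring of $\ord_S$ defines a Gorenstein klt cone $Y_0$ over $\kappa$. Its canonical sheaf is generated by the initial form $\omega_0$ of $\bar\omega$. By adjunction, the initial forms of the $\bar f_k$ define an lc pair $(Y_0,B_0)$.

Enlarge the coordinates $v$ by polynomials, so that their initial forms generate the graded ring, with weights $\nu_j$. Enlarge the equations to a standard basis $G_l$. Represent the $\bar f_k$ and $\bar J_H$ by series of the largest possible weight. Lift all of these, and the standard relations among the $G_l$, to $\mathcal F^\circ[[v]]$.

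Put $\varpi=t^{\lfloor\sigma r\rfloor}$. Substitute $v_j=\varpi^{\nu_j}\hat v_j$, and normalize everything by the power of $\varpi$ given by its weight, the weight of $\omega$ being $a(S,\bar Z,0)$. Each series has only finitely many terms of lower weight, and their coefficients are small. So for small $\sigma>0$ all the series lie in the Tate algebra $\mathcal F^\circ\langle\hat v\rangle$, and they reduce to the data of $(Y_0,B_0,\omega_0)$. We also require
\begin{equation}\label{sigma}
\sigma\nu_j<1,\qquad\sigma r\,a(S,\bar Z,0)<c/2.
\end{equation}
The $G_l$ now define an affinoid $\mathcal X$ with reduction $Y_0$, and $\gamma$ is a point of it. The normalization does not change $a^\sharp$, because $S$ is an lc place.

Since relations lift, the proof of Lemma \ref{form}(3) gives a Newton lemma on $\mathcal X$. Its test function is nonzero at $\gamma$. Indeed, $\mathcal X$ is integral and the frame spans the tangent space at $\gamma$, so no nonzero function vanishes there.

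\emph{Step 5: algebraization.}
The map $\mathcal F[\hat v]\to\mathcal F\langle\hat v\rangle$ is regular. By \cite{Pop86}, a solution in $\mathcal F\langle\hat v\rangle$ of finitely many polynomial equations factors through a smooth $\mathcal F[\hat v]$-scheme. Let $\mathcal H$ be the henselization of $\mathcal F^\circ[\hat v]$ along $\varpi$. On a smooth affine scheme, $\mathcal H[1/\varpi]$-points are dense among $\mathcal F\langle\hat v\rangle$-points \cite[Proposition 5.4.21]{GR03}.

We may therefore approximate the $G_l$, their relations, the $J_H$ and the $f_k$ by elements of $\mathcal H$, preserving the relations and \eqref{JH}. The new data descend to a finitely generated $\kappa$-subalgebra of $\mathcal F^\circ$. Resolving its spectrum, we get a family $Y\to P$ over a smooth affine $\kappa$-variety, and a Zariski generic point $u\in P(\mathcal F^\circ)$. The fiber over the reduction $\bar u$ is $Y_0$.

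The family is flat along $Y_0$ because relations lift. Shrink $Y$ to an affine neighborhood of $Y_0$ on which the fibers are klt and $\omega$ generates $\omega_{Y/P}$. If the approximation is close enough, Newton's lemma moves $\gamma$ to a point $\gamma_1$ of $Y_u$ with the same orders of $\omega(D\gamma)$ and of the $f_k$.

By Hensel's lemma, lift $\kappa(P)\subset\mathcal F$ and $\kappa(Y)\subset\mathcal F(\kk)$ compatibly to $\mathcal K(\kk_1)$ and $\mathcal K(\kk)$. Then $\gamma_1$ is a sequence of $\kk((t))$-points.

\emph{Step 6: specialization to the cone.}
We use the following rescaling. Consider a smooth $\kappa$-variety with an snc divisor, and a point $\gamma'$ off the divisor whose coordinates have $w\ge0$. Let $\eta_j$ define the components through its center. Let $\zeta_i=(\text{unit})\,\eta^{\alpha_i}$ be functions whose logarithmic differentials form a basis of the logarithmic forms there.

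Given elements $\rho_j$ with $\rho_j\eta_j(\gamma')$ small, there is a point $\gamma'_\rho$ with the same reduction such that
\begin{equation}\label{scale}
\eta_j(\gamma'_\rho)=\rho_j\eta_j(\gamma')(1+\text{small}),\qquad\zeta_i(\gamma'_\rho)=\rho^{\alpha_i}\zeta_i(\gamma').
\end{equation}
This is Hensel's lemma, with the factors $1+\text{small}$ and the remaining \'etale coordinates as unknowns. The Jacobian is the invertible matrix of the $d\log\zeta_i$. If the frame kills $\rho$, the quantities $D\zeta_i/\zeta_i$ are unchanged.

By weak toroidalization \cite[Theorem 1.1]{ADK13}, there are projective modifications giving a log smooth morphism $Y'\to P'$ of smooth varieties with snc boundaries. We may assume that the boundary of $Y'$ contains the exceptional locus, the zeros of the $f_k$, and the preimage of the non-smooth locus of $Y\to P$.

Add transversal divisors to the boundary of $P'$, and their preimages to that of $Y'$, so that the center of $u$ is a zero-dimensional stratum. Take the boundary equations at that center as the first of the $\zeta_i$.

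Apply \eqref{scale} to $\gamma_1$ with all $\rho_j=\lambda$. We obtain a sequence of discs $\varphi$ which avoid the boundary where $\lambda\ne0$. Their $P$-components have coefficients in $\kk_1$ and equal $\bar u$ at $\lambda=0$. The $f_k$ are monomials up to units, and so is the coefficient of $\omega$ in the relative logarithmic basis. Hence $\omega(D\varphi)$ and the $f_k(\varphi)$ have the same orders as at $\gamma_1$.

Apply Theorem \ref{spec} with $\kk_0=\kk_1$, with the $f_k$ among the generators, and with $N/r\to\infty$. The points $\gamma_2=\varphi'_0$ satisfy $a^\sharp(\gamma_2)\le a^\sharp(\gamma)$ and $\ord\omega(D\gamma_2)=O(r)$. Their class is a point of $Y_0$ over $\mathcal F(\kk')^\circ$.

We check that this class is Zariski generic. Let $g$ be a function on $Y$ which is nonzero on $Y_0$. For small $\delta'>0$, the fibers of $(Y,\delta'\dv g)$ are lc near $Y_0$. Toroidalize the family over the closure of the image of $\gamma_2$ in $P$. By inversion of adjunction, $\omega/g^{\delta'}$ has no poles there as a relative logarithmic form. So $\delta'w(g(\gamma_2))\le w(\omega(D\gamma_2))<\infty$. Thus $a^\sharp(\gamma_2)$ may be computed on $Y_0$.

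\emph{Step 7: conclusion.}
Take a log resolution of $(Y_0,B_0)$ and of the initial forms of the test functions in our Newton lemmas. In the notation of \eqref{scale},
\[
a^\sharp(\gamma_2)=\ord\det(D\zeta_i/\zeta_i)+\sum a_j\ord\eta_j(\gamma_2)+o(r).
\]
Here the $a_j\ge0$ are log discrepancies of $(Y_0,B_0)$. The first term is nonnegative, and the last consists of $e_*$ and orders of units. So $\lim a^\sharp(\gamma)/r\ge0$, and nothing was added in Step 4. Since $a^\sharp(\gamma_2)\le\mu$, the first term is $o(r)$.

Use \eqref{scale} with nonpositive powers of $t$ to make all $w(\eta_j)$ arbitrarily small and positive. This does not increase $a^\sharp$. It makes $w$ arbitrarily small on $\omega_0(D\gamma_2)$, on the $f_k$ and on the test functions.

The data of $\mathcal X$ and $Y_0$ agree modulo a fixed small element. So Newton's lemma moves the point to $\mathcal X$, and then to twisted arcs $\gamma_3$ on $Z$, without changing these orders. We have $a^\sharp(\gamma_3)\le\mu$, and \eqref{sigma} gives $c(\gamma_3)+e_*<c$. By (b) and Lemma \ref{arcs}, some divisor $E$ computing $\mu$ has $a(E,X,R)<c$. This is a contradiction.
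\end{proof}

\section{Proof of the main theorem}

\subsection{Arcs with small coefficients}

\begin{lem}\label{small}
In Setting \ref{set}, let $\gamma$ be a twisted framed arc with weights $\theta$ and $c(\gamma)\le C$. For every $N\gg0$ there are a twisted arc $\gamma'$ with weights $\theta$ and coefficients in some $\kk'[[\lambda]]$, a frame of derivations of $\kk'$, and a positive multiple $\operatorname{val}$ of the $\lambda$-adic valuation, such that:
\begin{enumerate}
\item $\ord f_k(\gamma')\ge\ord f_k(\gamma)$ for all $k$;
\item the coefficients of the $x_j(\gamma')$ in degrees below $N$ have $\operatorname{val}\ge1$;
\item $\omega(D\gamma')$ has coefficients in $\kk'[[\lambda]]$, and one of degree at most $c(\gamma)$ has $\operatorname{val}\le C'$;
\item $h(\gamma')$ has a coefficient of degree at most $C'$ with $\operatorname{val}\le C'$.
\end{enumerate}
Here $C'$ depends only on $d,\epsilon,C$.
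\end{lem}

\begin{proof}
Substitute $\lambda^Lt^{1/e}$ for $t^{1/e}$ in $\gamma$, where $L\ge\max\xi_j$, and put $s=\lambda$. This is a disc in the form of $\mathcal Z\to\mathbb A^1$ over $\Cc((t))$ twisted by $\mu_e\to G$. Apply Theorem \ref{spec}, with the $\hat x_j$ and $f_k$, multiplied by suitable powers of $t$, among the generators.

Let $\gamma'$ be the image of $\varphi'$ in $Z$. We have $s\equiv\lambda^{e'}\bmod t^N$ for some $e'$, and we normalize $\operatorname{val}(\lambda^{e'})=1$. Now (1) holds, and (2) follows from $x_j=s^{\xi_j}\hat x_j$.

We claim that $\Omega=\hat\omega(D\varphi')$ lies in $\kk'[[t^{1/e},\lambda]]$. At height one primes not containing $s$, apply Lemma \ref{pull}(1) to $Z$. At a prime factor $\pi$ of $s$, apply Lemma \ref{pull}(2) to $(\mathcal Z,Z_0)$ and $\hat\omega\wedge ds$, adjoining the derivation $\pi\partial_\lambda$. The frame preserves $(\pi)$ because it kills $s$. This proves the claim. Since $\omega(D\gamma')=s^A\Omega$ and $\ord\Omega|_{\lambda=0}\le c(\gamma)$, we get (3).

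Next, $\delta\ord h_0(\hat x)|_{\lambda=0}\le c(\gamma)$ by Lemmas \ref{pull}(2) and \ref{form}(4). Here we work on $Z_0$ if $s(t,0)=0$, and otherwise on $\mathcal Z$ with the extra derivation $t\partial_t$. As $h=s^{\deg h_0}(h_0(\hat x)+s(\cdots))$, this gives (4).
\end{proof}

\subsection{Fixed coefficients}

\begin{prop}\label{fixed}
The numbers $\mld(X\ni x,B)$ in Setting \ref{set} satisfy the ACC.
\end{prop}

\begin{proof}
Suppose that $a_i$ is a strictly increasing sequence of such numbers. It is bounded, with limit $a$. We again use an ultrafilter. By Theorem \ref{bdd}, $a_i=a(\gamma_i)$ for twisted framed arcs with bounded $c(\gamma_i)$ and weights $\theta_i\in\Lambda_i\cap(0,1]^M$. Put $\theta=\lim\theta_i$.

For each $g$ among $F_l,f_k,J,h$, fix an exponent $\alpha_g$ occurring in $g$ for almost all $i$. For $\vartheta\in\Lambda_i$, put
\[
g^\vartheta(y)=t^{-\langle\alpha_g,\vartheta\rangle}g(t^\vartheta y)=\sum_\alpha g_\alpha t^{\langle\alpha-\alpha_g,\vartheta\rangle}y^\alpha.
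\]
The exponents of $t$ are integers. A framed arc $x=t^\vartheta y$ satisfies
\begin{equation}\label{cost}
a(\gamma)=\ell(\vartheta)+\ord\frac{\det(Dy_j)_{j\le d}}{J^\vartheta(y)}-\sum b_k\ord f_k^\vartheta(y),
\end{equation}
where $\ell(\vartheta)=\vartheta_1+\dots+\vartheta_d-\langle\alpha_J+\sum b_k\alpha_{f_k},\vartheta\rangle$. For $\gamma_i$, the orders in \eqref{cost} are bounded integers, hence constants $n_0$ and $n_k$. So $a_i=\ell(\theta_i)+n_0-\sum b_kn_k$.

\emph{Step 1: new weights.}
Let $\mathcal L$ be the group of those $\alpha\in\mathbb Z^M$ which are integral on almost every $\Lambda_i$. A character which is nontrivial on $\Lambda_i/\mathbb Z^M$ takes a value at distance at least $1/3$ from $\mathbb Z$. So $\mathcal L$ is the annihilator of the closed group $\lim\Lambda_i$. By duality, that group contains $V=\mathcal L^\perp$.

Almost all $\theta_i-\theta$ lie in $V$. Fix such an index $i_0$ for which the formula for $a_{i_0}$ holds. Then there are $\theta'_i\in\Lambda_i$ converging to $\theta_{i_0}$. Their coordinates are bounded away from zero.

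If $\alpha$ occurs in $g$ for almost all $i$, then $\alpha-\alpha_g\in\mathcal L$, and
\[
\langle\alpha-\alpha_g,\theta_i\rangle=\langle\alpha-\alpha_g,\theta'_i\rangle=\langle\alpha-\alpha_g,\theta_{i_0}\rangle
\]
for almost all $i$. Thus $g^{\theta_i}$ and $g^{\theta'_i}$ have the same coefficientwise limit $g^\infty$ over the ultrapower $\Cc^*$ of $\Cc$. Modulo any power of $t$, the series $g^\infty$ is a polynomial, and it is represented by the $g^{\theta'_i}$.

\emph{Step 2: a limit arc.}
Take $\gamma'_i=t^{\theta_i}y_i$ from Lemma \ref{small}, with $N\to\infty$. In the ultraproduct of the fields $\kk'_i((\lambda))$, let $\mathbb F$ be the quotient of $\{\lim\operatorname{val}>-\infty\}$ by $\{\lim\operatorname{val}=\infty\}$. It is an extension of $\Cc^*$, and the frames act on it.

Let $y\in\mathbb F[[t]]^M$ be the limit of the $y_i$. By Lemma \ref{small}(2), monomials of degree at least $n$ contribute valuation at least $n$ to each fixed coefficient of $g^{\theta_i}(y_i)$. So the limit of $g^{\theta_i}(y_i)$ is $g^\infty(y)$. The other parts of Lemma \ref{small} give
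\[
F_l^\infty(y)=0,\quad h^\infty(y)\ne0,\quad\ord f_k^\infty(y)\ge n_k,\quad\ord\frac{\det(Dy_j)_{j\le d}}{J^\infty(y)}\le n_0.
\]

\emph{Step 3: returning to $Z_i$.}
Truncate $y$ at a high power of $t$. The truncated conditions involve finitely many coefficients and their first derivatives. These generate finitely generated domains over $\Cc^*$, which descend to domains over $\Cc$ for almost all $i$. Extend the derivations to the fraction fields.

We obtain approximate arcs $t^{\theta'_i}y$ on $Z_i$. Lemma \ref{form}(3) corrects them to twisted framed arcs satisfying the same inequalities. By Lemma \ref{arcs} and \eqref{cost},
\[
a_i\le\ell(\theta'_i)+n_0-\sum b_kn_k.
\]
The right side tends to $a_{i_0}$. Hence $a\le a_{i_0}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
If $d=1$, the mlds have the form $(1-b)/n$ with $b\in\Gamma\cup\{0\}$, and the statement is clear. Let $d\ge2$, and suppose that there is a strictly increasing sequence of positive mlds.

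Since $\mld(Z\ni z,B_Z)\ge\mld(X\ni x,B)$, Lemma \ref{vol} reduces us to the case $\hvol(z,Z,\Delta)\ge\epsilon$, with a new $\epsilon$. By concavity we may average $\Delta$ over $G$. Then $X$ carries a klt pair, and so has a small $\mathbb Q$-factorialization $X'$.

Let $x'$ be a general closed point of the center on $X'$ of a divisor computing the mld. The mld at $x'$ is the original mld plus the dimension of that center \cite[Proposition 2.1]{Amb99}. After passing to a subsequence, these numbers still increase strictly.

Let $Z'$ be the normalization of $X'$ in $\Cc(Z)$. The divisor $K_{Z'}$ and the reduced $G$-orbits of the components of $B_Z$ are $\mathbb Q$-Cartier on $Z'$. Locally over $x'$, take their index one covers and then the Galois closure $Z''$ over $X'$. This is quasi-\'etale over $Z'$. It is Gorenstein klt, with local volume at least $\epsilon$ at the points over $x'$.

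Choose a divisor over $Z''$ above one which computes the mld at $x'$. Its inertia group is cyclic and fixes its center. The quotient of $Z''$ by this group is finite and crepant over $X'$, and unramified at the chosen divisor. So it has the same mld.

We have reached Setting \ref{set}, except that the coefficients $b_{k,i}\in\Gamma$ vary. Their number is bounded because $\sum_kb_{k,i}\le A$. We may assume that this number is constant and that each $b_{k,i}$ is nondecreasing with limit $b_k$. By the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}, the pairs with coefficients $b_k$ are lc for $i\gg0$.

Let $a_i$ and $a'_i$ be the mlds of the quotients with coefficients $b_{k,i}$ and $b_k$ respectively. By Theorem \ref{bdd}, $a'_i$ is computed by a divisor along which all the $f_k$ have bounded order. Thus $a'_i\le a_i\le a'_i+o(1)$. So the $a'_i$ converge to $\lim a_i$ and are strictly smaller than it. This contradicts Proposition \ref{fixed}.
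\end{proof}

\end{document}
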